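\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\hind}{h-ind}

\title[Hedetniemi's conjecture for the homological index]{A short proof of Hedetniemi's conjecture for the homological index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daneshpajouh, Karasev, and Volovikov computed the homological index of the join of two free $\mathbb Z/2$-spaces, and deduced that the index of their product is the smaller of the two indexes. We give a short proof of both formulas. When $\mathbb Z/2\times\mathbb Z/2$ acts factor by factor, each lower bound says that a monomial in two classes $u$ and $v$ is not divisible by $u+v$, and this is checked in a few lines. No cycles, skeleta, or maps to spheres are needed. With one additional lemma, the argument also gives the corresponding results for odd primes.
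\end{abstract}

\maketitle

\section{Introduction}

Hedetniemi's conjecture \cite{hedetniemi} predicted that $\chi(H_1\times H_2)=\min\{\chi(H_1),\chi(H_2)\}$ for all finite graphs. Before Shitov \cite{shitov} refuted it, Matsushita \cite{matsushita} and Wrochna \cite{wrochna} had shown that it would imply a similar identity for the mapping index of polyhedra with free involutions. For the homological index of such polyhedra the identity is a theorem. Daneshpajouh, Karasev, and Volovikov \cite{dkv} proved that
\begin{align}
\hind X*Y &= \hind X+\hind Y+1, \label{equation:join}\\
\hind X\times Y &= \min\{\hind X,\hind Y\}, \label{equation:product}
\end{align}
and so confirmed Hedetniemi's conjecture for graphs whose chromatic number attains the homological lower bound. In both formulas the difficulty is the inequality $\ge$.

The proof in \cite{dkv} replaces $X$ and $Y$ by skeleta and maps these simplicially to spheres, using obstruction theory and subdivision. It then finds invariant cycles covering the fundamental cycles of the spheres and joins them. Formula \eqref{equation:product} is deduced from \eqref{equation:join} by a covering argument. Joining invariant cycles is also the method of Granja, Karshon, Pabiniak, and Sandon \cite[Appendix~B]{gkps}, who obtained \eqref{equation:join} for subsets of projective spaces, and of Mazurowski \cite[Proposition~4.2]{mazurowski}. Parsa \cite{parsa} studies joins through explicit cochains and chains that detect them.

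We construct no cycles and make no comparison with spheres. Instead, we use the two commuting involutions that $X*Y$ and $X\times Y$ carry, one from each factor. They give equivariant cohomology classes $u$ and $v$, and passing to the diagonal involution kills exactly the multiples of $u+v$. If $n$ and $m$ are the two indexes, then a failure of either lower bound forces $u^nv^m=0$ on the product of the orbit spaces, contrary to the K\"unneth formula. This is the whole proof of Theorems~\ref{theorem:join-2} and~\ref{theorem:product-2}. Odd primes are treated afterwards, in Section~\ref{section:odd}.

The ingredients are classical. Actions of product groups on products and joins are familiar from the index theory of Fadell and Husseini \cite{fh}, and cancelling an Euler class on a fixed set is the basic step of localization \cite{hsiang}. Equivariant cohomology was already applied to the index of projective joins by Givental \cite[Appendix]{givental}; as we recall it, his tool is an equivariant K\"unneth formula, whereas only the ordinary one is needed here. The authors of \cite{dkv} also mention two other proofs of \eqref{equation:product}, given in an earlier version of their preprint, and consider the published proof shorter. We have not seen those two proofs, and so claim no priority for our argument for \eqref{equation:product} taken alone.

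\section{Homological index of joins and products}

\subsection{The index and three textbook facts}

Let $G=\mathbb Z/p$ with $p$ prime. All cohomology has coefficients in $\mathbb F_p$. As in \cite{dkv}, $X$ and $Y$ are nonempty finite polyhedra with free actions of $G$, and $G$ acts diagonally on $X\times Y$ and on $X*Y$. Points of the join are written $(1-t)x\oplus ty$.

\begin{definition}
The \emph{homological index} $\hind X$ is the largest $k$ for which the classifying map $X/G\to BG$ induces a nonzero map $H^k(BG)\to H^k(X/G)$.
\end{definition}

We denote a class and its pullbacks by the same letter. For $p=2$ we have $H^*(BG)=\mathbb F_2[w]$ with $\deg w=1$, so $\hind X$ is the largest $k$ with $w^k\neq0$ on $X/G$.

We use the following facts; see \cite[Sections~3.2 and~4.D]{hatcher} and \cite[\S12]{ms}.
\begin{itemize}
\item[(K)] \emph{K\"unneth formula.} For CW complexes $A$ and $B$ of finite type, the cross product is a ring isomorphism $H^*(A)\otimes H^*(B)\to H^*(A\times B)$.
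\item[(G)] \emph{Gysin sequence.} If $\pi$ is a double cover and $p=2$, then $\ker\pi^*$ is the ideal generated by the first Stiefel--Whitney class of the cover. If $\pi$ is an oriented circle bundle, then $\ker\pi^*$ is generated by its Euler class.
\item[(C)] \emph{Cup product.} If $A=U_1\cup U_2$ with $U_i$ open, and $c_i\in H^*(A)$ vanishes on $U_i$ for $i=1,2$, then $c_1c_2=0$. Indeed, the product lifts to $H^*(A,U_1\cup U_2)=0$.
\end{itemize}

\subsection{The action of $G\times G$}

Let $\Gamma=G\times G$ act on $X$ through the first factor and on $Y$ through the second. Then it acts on $X\times Y$ and $X*Y$ as well. On all four spaces the diagonal subgroup $G\subset\Gamma$ gives the original free action.

Put $E=EG\times EG$. For a $\Gamma$-space $Z$ consider the $p$-fold cover
\[
\pi\colon Z_G=(Z\times E)/G\longrightarrow Z_\Gamma=(Z\times E)/\Gamma,
\]
and write $H^*_\Gamma(Z)=H^*(Z_\Gamma)$. This cover is pulled back from the cover $E/G\to B\Gamma=BG\times BG$. Since $E$ is contractible, $Z_G\simeq Z/G$ for our four spaces. Likewise,
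\begin{equation}
\label{equation:borel}
X_\Gamma\simeq X/G\times BG,\qquad Y_\Gamma\simeq BG\times Y/G,\qquad (X\times Y)_\Gamma\simeq X/G\times Y/G,
\end{equation}
compatibly with the maps to $BG\times BG$.

\subsection{Actions of $\mathbb Z/2$}

Let $p=2$, $n=\hind X$, and $m=\hind Y$. Write $H^*(B\Gamma)=\mathbb F_2[u,v]$, where $u=w\times1$ and $v=1\times w$. By \eqref{equation:borel} and (K),
\begin{equation}
\label{equation:rings}
\begin{aligned}
u^{n+1}&=0 &&\text{in}\quad H^*_\Gamma(X)=H^*(X/G)[v],\\
v^{m+1}&=0 &&\text{in}\quad H^*_\Gamma(Y)=H^*(Y/G)[u],\\
u^nv^m&\neq0 &&\text{in}\quad H^*_\Gamma(X\times Y)=H^*(X/G)\otimes H^*(Y/G).
\end{aligned}
\end{equation}
In the first two rings $u+v$ is a monic polynomial, so it is not a zero divisor.

Restriction to the diagonal gives $\pi^*u=\pi^*v=w$. The Stiefel--Whitney class of $\pi$ corresponds to the homomorphism $\Gamma\to\mathbb F_2$ whose kernel is the diagonal, so it equals $u+v$. By (G), for every $\Gamma$-space $Z$,
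\begin{equation}
\label{equation:kernel}
\ker\pi^*=(u+v)\,H^*_\Gamma(Z).
\end{equation}

\begin{theorem}
\label{theorem:join-2}
For free $\mathbb Z/2$-polyhedra, $\hind X*Y=\hind X+\hind Y+1$.
\end{theorem}

\begin{proof}
The open subsets $\{t<1\}$ and $\{t>0\}$ of $X*Y$ deform equivariantly onto $X$ and $Y$. Hence $w^{n+1}w^{m+1}=0$ on $(X*Y)/G$ by (C), which is the usual upper bound.

Suppose that $w^{n+m+1}=0$ as well. By \eqref{equation:kernel},
\[
u^{n+1}v^m=(u+v)z\quad\text{for some } z\in H^*_\Gamma(X*Y).
\]
The left-hand side equals $0$ on $X$ and equals $(u+v)u^nv^m$ on $Y$. Cancelling $u+v$, we get
\[
z|_X=0,\qquad z|_Y=u^nv^m.
\]
These two classes have the same pullback to $X\times Y$, because $(x,y)\mapsto(1-t)x\oplus ty$ is a $\Gamma$-homotopy in $X*Y$ between the two projections. So $u^nv^m=0$ in $H^*_\Gamma(X\times Y)$, contradicting \eqref{equation:rings}.
\end{proof}

\begin{theorem}
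\label{theorem:product-2}
For free $\mathbb Z/2$-polyhedra, $\hind X\times Y=\min\{\hind X,\hind Y\}$.
\end{theorem}

\begin{proof}
Assume $n\le m$. In $H^*_\Gamma(X\times Y)$ we have $u^{n+1}=v^{m+1}=0$, so $w^{n+1}=0$ on $(X\times Y)/G$. If $w^n=0$ as well, then $u^n=(u+v)z$ for some $z$, by \eqref{equation:kernel}. Therefore
\[
u^nv^m=u^n(v^m+uv^{m-1}+\dots+u^m)=(u^{m+1}+v^{m+1})z=0,
\]
contradicting \eqref{equation:rings}.
\end{proof}

\subsection{Actions of $\mathbb Z/p$ with odd $p$}
\label{section:odd}

Formulas \eqref{equation:join} and \eqref{equation:product} are now proved. We show that the same two computations give the analogues for odd $p$ stated in \cite{dkv}.

View $G$ as a subgroup of the unit circle $S^1$. Recall that $H^*(BG)=\Lambda[\alpha]\otimes\mathbb F_p[\sigma]$, where $\sigma$ is the Euler class of the circle bundle $(S^1\times EG)/G\to BG$, and $\alpha$ is the class of degree $1$ with Bockstein $\sigma$. Let $a,u$ be the copies of $\alpha,\sigma$ from the first factor of $B\Gamma$, and $b,v$ those from the second. Then $\pi^*a=\pi^*b=\alpha$ and $\pi^*u=\pi^*v=\sigma$.

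Let $\xi_i$ be the monomial of degree $i$ in $a,u$, and let $\eta_j$ be the monomial of degree $j$ in $b,v$. Again put $n=\hind X$ and $m=\hind Y$. Each $\xi_{i+1}$ is obtained from $\xi_i$ by multiplying by $a$ or by applying the Bockstein. So $\xi_i\neq0$ on $X/G$ exactly when $i\le n$, and similarly for $\eta_j$. By \eqref{equation:borel} and (K),
\begin{equation}
\label{equation:nonzero-p}
\xi_i\eta_j\neq0\quad\text{in } H^*_\Gamma(X\times Y)\quad\text{for } i\le n,\ j\le m.
\end{equation}
As before, $H^*_\Gamma(X)$ and $H^*_\Gamma(Y)$ are polynomial rings in $v$ and in $u$ respectively, so $u-v$ is not a zero divisor in either. The next lemma takes the place of \eqref{equation:kernel}.

\begin{lemma}
\label{lemma:kernel-p}
If $c\in H^*_\Gamma(Z)$ and $\pi^*c=0$, then $(a-b)c$ is divisible by $u-v$.
\end{lemma}

\begin{proof}
Let $(g,h)\in\Gamma$ act on $S^1$ as multiplication by $gh^{-1}$. The circle bundle $q\colon(Z\times S^1)_\Gamma\to Z_\Gamma$ has Euler class $u-v$, since first Chern classes add under tensor products. Cover $S^1$ by the complements $U_1,U_2$ of two distinct orbits. Each $U_i$ deforms equivariantly onto an orbit $\Gamma/G$, and the restriction of $q$ to $(Z\times\Gamma/G)_\Gamma=Z_G$ is $\pi$. Thus $q^*(a-b)$ and $q^*c$ vanish on both sets $(Z\times U_i)_\Gamma$. By (C) their product is zero, and (G) gives the claim.
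\end{proof}

\begin{theorem}
\label{theorem:join-p}
For free $\mathbb Z/p$-polyhedra, $\hind X*Y=\hind X+\hind Y+1$ whenever at least one of $\hind X$ and $\hind Y$ is odd.
\end{theorem}

\begin{proof}
Assume $n=2k+1$. The class $u^{k+1}\eta_j$ restricts on the diagonal to a generator of $H^{n+1+j}(BG)$. For $j>m$ it vanishes in $H^*_\Gamma(X*Y)$ by (C), since $u^{k+1}$ vanishes on $X$ and $\eta_j$ vanishes on $Y$. This is the upper bound.

If the lower bound fails, then Lemma~\ref{lemma:kernel-p} gives $z\in H^*_\Gamma(X*Y)$ with
\[
(a-b)u^{k+1}\eta_m=(u-v)z.
\]
The left-hand side equals $0$ on $X$. On $Y$ we have $b\eta_m=v\eta_m=0$, so there it equals $(u-v)au^k\eta_m$. Hence $z|_X=0$ and $z|_Y=\xi_n\eta_m$. As in Theorem~\ref{theorem:join-2}, these classes agree on $X\times Y$, contradicting \eqref{equation:nonzero-p}.
\end{proof}

In this generality the statement is due to \cite[Proposition~3.9]{gkps}. Gomes and Granja \cite{gg} showed that it can fail when both indexes are even.

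\begin{theorem}
\label{theorem:product-p}
For free $\mathbb Z/p$-polyhedra,
\[
\min\{\hind X,\hind Y\}-1\le\hind X\times Y\le\min\{\hind X,\hind Y\},
\]
with equality on the right except possibly when $\hind X$ and $\hind Y$ are equal and even.
\end{theorem}

\begin{proof}
The two projections give the upper bound. For the lower bound, let $0\le i\le n$ and let $j=2l+1$ satisfy $i\le j\le m$. We claim that $\hind X\times Y\ge i$. Otherwise Lemma~\ref{lemma:kernel-p} gives $(a-b)\xi_i=(u-v)z$ in $H^*_\Gamma(X\times Y)$, and so
\[
(a-b)\xi_i\,(v^l+uv^{l-1}+\dots+u^l)=(u^{l+1}-v^{l+1})z.
\]
Compare the components in $H^i(X/G)\otimes H^j(Y/G)$. On the left we get $\pm\xi_i\eta_j$. On the right we get $0$, because $u^{l+1}$ and $v^{l+1}$ have degree $j+1$, which exceeds both $i$ and $j$. This contradicts \eqref{equation:nonzero-p} and proves the claim.

Now assume $n\le m$. Unless $n=m$ is even, take $i=n$ and let $j$ be the odd one of $n$ and $n+1$. If $n=m$ is even and positive, take $i=j=n-1$. The case $n=m=0$ is trivial.
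\end{proof}

\end{document}
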